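\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Hit}{\mathrm{Hit}}

\title{A PTAS for Isotonic Regression with an Unknown Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutation-based models for seriation, crowd labeling and pairwise comparisons
assume that a matrix becomes monotone once its rows, or its rows and columns,
are suitably reordered. The benchmark estimator in these models is least
squares: given $A$, minimize $\|A-X\|_F^2$ over all matrices $X$ of this kind.
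It involves a search over permutations, and to our knowledge no polynomial time
algorithm was known to approximate it within a constant factor. We prove two
groups of results.
\begin{enumerate}
\item With one unknown permutation, there is a deterministic polynomial time
$(1+\eps)$-approximation for every fixed $\eps>0$. It needs no assumption on the
entries, the noise or the number of columns. The problem is NP-hard, and has no
fully polynomial scheme unless $\mathsf{P}=\mathsf{NP}$.
\item With two unknown permutations, and for strongly stochastically transitive
matrices, there is a $(2+\eps)$-approximation, while a ratio of $1.004$ is
NP-hard to achieve.
\end{enumerate}
\end{abstract}

\section{Introduction}

Suppose that $n$ experts answer $m$ questions, and that $A_{ij}$ is the score of
expert $i$ on question $j$. A weak but useful assumption is that, up to noise, a
better expert does at least as well on every question. The underlying matrix
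then has nondecreasing columns after an unknown permutation of its rows. If the
permutation were known, fitting the model would amount to $m$ ordinary isotonic
regressions. The whole difficulty is in finding the permutation.

\emph{One unknown permutation.}
Flammarion, Mao and Rigollet~\cite{FMR19} studied this model as a case of
statistical seriation. They proved that least squares is nearly minimax optimal
and, lacking an algorithm for it, proposed an efficient estimator with a slower
rate. Pilliat, Carpentier and Verzelen~\cite{PCV24} later obtained nearly optimal
rates in polynomial time by a different estimator. These guarantees require
independent, centered noise.

\emph{Two unknown permutations.}
If the questions are also ordered by difficulty, the matrix is monotone in both
directions after permuting rows and columns. The version for pairwise comparisons
is strong stochastic transitivity (SST)~\cite{Cha15,SBGW17}. Least squares is
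again nearly minimax optimal~\cite{SBGW17}, and a sequence of
papers~\cite{CM19,MPW20,LM20} designs efficient substitutes for it under random
noise. See~\cite{PS22} for tensors.

On arbitrary inputs, the simplest substitutes can be far from optimal. Take the
two rows $(1,0,\dots,0)$ and $(0,2/k,\dots,2/k)$ in $\R^{k+1}$. Sorting them by
their sums gives squared error $1/2$, while the opposite order gives $2/k$. This
leads to the question we address:
\emph{How well can the least squares fit itself be approximated in polynomial
time? In particular, is there a polynomial time approximation scheme (PTAS)?}

\subsection{Our Results}

We show that there is a PTAS for one permutation, and that there is none for two
permutations or for SST unless $\mathsf{P}=\mathsf{NP}$. All inputs are rational.

\subsubsection{Algorithms}

Vectors are compared coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

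\begin{definition}[Isotonic Seriation]
The input is an $n\times m$ matrix $A$ with rows $a_1,\dots,a_n$. For an ordering
$\pi$ of $[n]$, let
\[
\cost(\pi)=\min\Big\{\sum_{i}\|a_i-x_i\|^2 \;:\;
x_i\le x_k \text{ whenever $i$ precedes $k$ in $\pi$}\Big\}.
\]
The goal is to find an ordering of minimum cost. This minimum is denoted $\opt$.
\end{definition}

\begin{thm}[PTAS for one permutation]\label{thm:ptas}
For every $\eps\in(0,1)$, Isotonic Seriation has a deterministic
$(1+\eps)$-approximation algorithm. Its running time is
$f(\eps)\cdot n^{2^{\poly(1/\eps)}}$ times a polynomial in the input length, for
some function $f$.
\end{thm}

One consequence is recovery under arbitrary noise. If $A=M+E$ and $M$ belongs to
the model, then by the triangle inequality the fitted matrix $X$ satisfies
$\|X-M\|_F\le(2+\eps)\|E\|_F$, whatever $E$ is.

\begin{definition}[Multiway and SST fitting]
In \emph{$d$-Way Isotonic Fitting} the input is a tensor $A$ of order $d$. One
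must output an ordering of each axis, and a tensor $X$ that is nondecreasing
along every axis, minimizing $\|A-X\|_F^2$.

In \emph{SST Fitting} the input is $A\in[0,1]^{n\times n}$ with
$A_{ik}+A_{ki}=1$. One must output an ordering of $[n]$, and a matrix
$X\in[0,1]^{n\times n}$ with $X_{ik}+X_{ki}=1$ whose columns are nondecreasing in
that ordering, minimizing $\|A-X\|_F^2$.
\end{definition}

\begin{thm}[Several permutations]\label{thm:multi}
For every fixed $\eps>0$, there are polynomial time algorithms with ratio
$d(1+\eps)$ for $d$-Way Isotonic Fitting and ratio $2(1+\eps)$ for SST Fitting.
\end{thm}

\subsubsection{Hardness}

\begin{thm}[Hardness for one permutation]\label{thm:np}
Isotonic Seriation is NP-hard. Unless $\mathsf{P}=\mathsf{NP}$, it has no
$(1+\eps)$-approximation running in time polynomial in the input length and
$1/\eps$.
\end{thm}

\begin{thm}[Hardness for two permutations]\label{thm:apx}
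It is NP-hard to approximate either $2$-Way Isotonic Fitting or SST Fitting
within a factor of $1.004$.
\end{thm}

We do not determine the best ratio between $1.004$ and $2$. The hard instances
use many distinct values, so Theorem~\ref{thm:apx} says nothing about $0/1$
inputs. Our guarantees concern the worst-case approximation ratio, and we make no
claim about minimax rates under random noise.

\subsubsection*{Related Work}

The closest approximation schemes are those for feedback arc set in
tournaments~\cite{KS07} and for fragile ranking problems~\cite{KS11}. There the
objective is a sum of bounded terms, each involving a constant number of items.
In our problem the rows have arbitrary scales, and the error of a column depends
on pooled blocks of arbitrary length.

We use several known ideas. The analysis of local search by partitioning a local
and a global optimum together follows the schemes for $k$-means in fixed
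dimension~\cite{CKM16,FRS16}, and our partition uses shifting~\cite{Bak94}.
Guessing a short description of the unknown centers, and letting every row respond
to it, is the device behind approximation schemes for low rank
approximation~\cite{RSW16,BBBKLW19}. Our descriptions come from the perceptron
argument~\cite{Nov62}.

\subsection{Our Techniques}

Isotonic Seriation is a clustering problem in which the centers must lie on a
monotone curve in $\R^m$. There may be $n$ centers, so we cannot guess all of
them. Instead we run a local search. A move extracts a constant number of simply
described sets of rows, and reinserts each set as a block.

To find a good move, we would like to replace a piece of the current curve by the
corresponding piece of an optimal curve. The obstacle is that monotonicity is not
a local constraint. Raising a coordinate at one place may force it up along a long
stretch of the curve. We therefore break each curve into \emph{thresholds}: for a
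column $j$ and a level $\tau$, we record the time at which coordinate $j$ reaches
$\tau$. Any set of thresholds can be moved from their current times to their
optimal times, and the result is again a monotone curve.

We then split the rows and thresholds into groups, and move one group at a time.
The gains of the groups add up to the full gap to the optimum, except for
interactions between a row and a threshold in different groups. A threshold may
travel far and may meet rows of every scale, so there are many such interactions.
Two observations control them. First, the two curves are close near a row that
both solutions fit well, so few thresholds can travel past that row. Second, a
threshold that travels past many rows can be charged to those rows. The remaining
interactions form a graph that breaks into pieces of constant size after a small
deletion.

\paragraph{Paper Outline:}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:ptas} proves
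Theorem~\ref{thm:ptas}, and Section~\ref{sec:multi} derives
Theorem~\ref{thm:multi} from it. The two hardness results are in
Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

We use the classical formula for isotonic regression; see~\cite{RWD88}.

\begin{fact}\label{fact:iso}
The nondecreasing sequence closest to $b\in\R^n$ in Euclidean norm has entries
$\hat b_i=\max_{k\le i}\min_{l\ge i}(b_k+\dots+b_l)/(l-k+1)$.
\end{fact}

Thus $\cost(\pi)$ is computable in polynomial time. Moreover, $b\le b'$ implies
$\hat b\le\hat b'$, and $\hat b$ takes values between the extreme entries of $b$.
We also note that if $b_k-b_l\ge\delta>0$ for some $k<l$, then every nondecreasing
fit has squared error at least $\delta^2/2$.

\begin{lem}\label{lem:perc}
Let $w$ and $u_1,\dots,u_N$ have norm at most $W$, and let $\kappa>0$. There is a
sum $\tilde w$ of at most $\kappa^{-2}$ terms of the form $\pm\kappa u_i$ such
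that $|\langle u_i,w-\tilde w\rangle|\le\kappa W^2$ for all $i$.
\end{lem}

\begin{proof}
Start from $\tilde w=0$. While some $i$ violates the bound, add $\pm\kappa u_i$ to
$\tilde w$, with the sign of $\langle u_i,w-\tilde w\rangle$. Each step decreases
$\|w-\tilde w\|^2$ by at least $2\kappa^2W^2-\kappa^2W^2$, and this quantity is
initially at most $W^2$.
\end{proof}

A \emph{chain} is a finite set of pairwise comparable vectors. A \emph{monotone
curve} is a continuous map $\gamma:\R\to\R^m$ whose coordinates are nondecreasing
and onto $\R$. The next lemma gives two chains a common time parameter.

\begin{lem}\label{lem:align}
Any two chains lie on monotone curves $\gamma$ and $\gamma^*$, respectively, such
that for all $t,t'$,
\[
\|\gamma(t)-\gamma^*(t)\|\le\sqrt2\,
\min\big\{\|\gamma(t)-\gamma^*(t')\|,\ \|\gamma(t')-\gamma^*(t)\|\big\}.
\]
\end{lem}

\begin{proof}
Join consecutive points of each chain by segments, and attach rays in the
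directions $\pm(1,\dots,1)$ at the ends. Parametrize the two resulting curves
$\gamma$ and $\eta$ by the sum of the coordinates. Writing $v_+$ for the positive
part of $v$, put
\[
\Phi(t,s)=\|(\gamma(t)-\eta(s))_+\|^2-\|(\eta(s)-\gamma(t))_+\|^2 .
\]
This is the sum of $u|u|$ over the coordinates $u$ of $\gamma(t)-\eta(s)$. Hence
$\Phi$ is continuous, strictly increasing in $t$, strictly decreasing in $s$, and
onto $\R$ in each variable. Its zero set is therefore the graph of an increasing
bijection $s:\R\to\R$, which is necessarily continuous. Set
$\gamma^*(t)=\eta(s(t))$.

The positive and negative parts of $\gamma^*(t)-\gamma(t)$ now have equal norm.
For $t'\ge t$ we get
\[
\|\gamma^*(t')-\gamma(t)\|\ge\|(\gamma^*(t)-\gamma(t))_+\|
=\|\gamma^*(t)-\gamma(t)\|/\sqrt2 .
\]
For $t'\le t$ use the negative part. The other bound is symmetric.
\end{proof}

\section{The Approximation Scheme}\label{sec:ptas}

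In this section we prove Theorem~\ref{thm:ptas}. Subsection~\ref{sub:alg} gives
the algorithm and reduces its analysis to one lemma.
Subsection~\ref{sub:hybrid} defines hybrids of two solutions,
Subsection~\ref{sub:groups} constructs the groups, and Subsection~\ref{sub:move}
turns a group into a move. Subsection~\ref{sub:finish} adds up the gains.
Throughout, we use the constants
\[
L=\lceil(600/\eps)^2\rceil,\qquad R=L^L,\qquad
\Lambda=10^4R^2L,\qquad K=3L\Lambda^{L+4}.
\]
Note that $K=2^{\poly(1/\eps)}$.

\subsection{The Algorithm}\label{sub:alg}

Given an ordering $\pi$, call a set of rows \emph{basic} if it is
\begin{itemize}
\item a prefix of $\pi$, or
\item a ball $\{i:\|a_i-a_b\|\le\lambda\}$, where $b\in[n]$ and $\lambda\in\R$, or
\item a halfspace $\{i:\langle a_i,w\rangle<\lambda\}$, where $\lambda\in\R$ and
$w$ is a sum of at most $K$ terms of the form $\pm a_b$.
\end{itemize}
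A \emph{move} chooses at most $K$ basic sets, and gives every row a label in
$\{0,\dots,K\}$ that depends only on which of these sets contain the row. The rows
labeled $0$ keep their relative order. Each other label class is removed and
reinserted at an arbitrary place as a contiguous block, ordered internally by
$\pi$.

There are $n^{O(K)}$ basic sets, since only $n+1$ values of $\lambda$ matter for a
given $b$ or $w$. So all moves can be listed in $f(\eps)\,n^{O(K^2)}$ steps.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1} (Local search for Isotonic Seriation)

\smallskip
1. If the rows of $A$ form a chain, sort them and \textbf{return} that ordering.

2. Let $\pi$ be any ordering.

3. \textbf{While} some move gives an ordering $\pi'$ with
$\cost(\pi')\le(1-\frac{\eps}{4n})\cost(\pi)$, replace $\pi$ by $\pi'$.

4. \textbf{Return} $\pi$.}}
\end{center}

\begin{lem}[Main lemma]\label{lem:main}
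If $\cost(\pi)>(1+\eps)\opt$, then some move gives an ordering of cost at most
$(1-\frac{\eps}{4n})\cost(\pi)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
The ratio follows from Lemma~\ref{lem:main}. For the running time, scale $A$ to
have integer entries. If the rows are not a chain, then every ordering inverts two
distinct entries of some column, so $\opt\ge1/2$. The initial cost is at most
$\|A\|_F^2$. Hence there are $O(n\eps^{-1}\log(2\|A\|_F^2))$ iterations.
\end{proof}

The rest of the section proves Lemma~\ref{lem:main}. Only the moves need to be
computed. All other objects below belong to the analysis.

\subsection{Thresholds and Hybrid Curves}\label{sub:hybrid}

Let $h=\cost(\pi)$, let $(x_i)$ be the best fit for $\pi$, and let $(y_i)$ be the
best fit for an optimal ordering. Put
\[
\rho_i=\|a_i-x_i\|+\|a_i-y_i\|,\qquad
S=\sum_i\rho_i^2\le 2h+2\,\opt\le4h .
\]
Apply Lemma~\ref{lem:align} to the two chains, and write $x_i=\gamma(t_i)$ and
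$y_i=\gamma^*(t_i^*)$. The curves constructed there are injective, so the times
$t_i$ are nondecreasing along $\pi$. Let $I_i$ be the closed interval with
endpoints $t_i$ and $t_i^*$.

Let $\sigma=\gamma+\gamma^*$. For an interval $J$ with endpoints $\alpha\le\beta$,
define its \emph{length} and its \emph{box} by
\[
\ell(J)=\|\sigma(\beta)-\sigma(\alpha)\|,\qquad
Q(J)=\prod_{j=1}^m\big[\min\{\gamma_j(\alpha),\gamma^*_j(\alpha)\},\
\max\{\gamma_j(\beta),\gamma^*_j(\beta)\}\big].
\]
Length is monotone under inclusion and subadditive on consecutive intervals. Its
square is superadditive on consecutive intervals, because the increments of
$\sigma$ are nonnegative vectors. For any $t\in J$, side $j$ of the box is at most
$|\gamma_j(t)-\gamma_j^*(t)|+\sigma_j(\beta)-\sigma_j(\alpha)$. Therefore
\begin{equation}\label{eq:box}
\diam Q(J)\le\|\gamma(t)-\gamma^*(t)\|+\ell(J).
\end{equation}
Since $\|x_i-y_i\|\le\rho_i$, Lemma~\ref{lem:align} shows that the curves are
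within $\sqrt2\rho_i$ of each other at times $t_i$ and $t_i^*$. So each curve
moves by at most $(1+\sqrt2)\rho_i$ on $I_i$. Together with $x_i\in Q(I_i)$, this
gives
\begin{equation}\label{eq:row}
\ell(I_i)\le5\rho_i,\qquad \diam Q(I_i)\le7\rho_i,\qquad
\|a_i-v\|\le8\rho_i\ \text{ for all } v\in Q(I_i).
\end{equation}

A \emph{threshold} is a pair $\theta=(j,\tau)\in\Omega:=[m]\times\R$. Its two
\emph{ends} are the times
\[
q=\min\{t:\gamma_j(t)\ge\tau\},\qquad q^*=\min\{t:\gamma^*_j(t)\ge\tau\},
\]
and its \emph{span} is the closed interval between them. For
$\Theta\subseteq\Omega$ let $\Theta_j=\{\tau:(j,\tau)\in\Theta\}$, and define
$\|\Theta\|=(\sum_j|\Theta_j|^2)^{1/2}$, where $|\cdot|$ is Lebesgue measure. This
quantity is monotone and subadditive. All sets below are Borel, since $q$ and
$q^*$ are monotone in $\tau$.

Let $\Hit(J)$ be the set of thresholds whose span meets $J$. If
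$(j,\tau)\in\Hit(J)$, then $\tau=\gamma_j(q)=\gamma_j^*(q^*)$ lies in side $j$ of
$Q(J)$. Hence
\begin{equation}\label{eq:hit}
\|\Hit(J)\|\le\diam Q(J).
\end{equation}
For a time $t$ put
\[
\chi_t(j,\tau)=\mathbf 1[\tau\le\gamma_j^*(t)]-\mathbf 1[\tau\le\gamma_j(t)]
=\mathbf 1[q^*\le t]-\mathbf 1[q\le t].
\]
A set $\Theta$ defines a \emph{hybrid curve} $z^\Theta$ and cost corrections $D_i$
by
\[
z^\Theta_j(t)=\gamma_j(t)+\int_{\Theta_j}\chi_t(j,\tau)\,d\tau,\qquad
D_i(\Theta,t)=\sum_j\int_{\Theta_j}2(\tau-a_{ij})\,\chi_t(j,\tau)\,d\tau .
\]
The correction is additive in $\Theta$, and direct integration gives
\begin{equation}\label{eq:full}
\|a_i-\gamma(t)\|^2+D_i(\Omega,t)=\|a_i-\gamma^*(t)\|^2 .
\end{equation}

\begin{lem}\label{lem:hybrid}
Let $z=z^\Theta$. Then:
\begin{enumerate}
\item[(i)] $0\le z(t)-z(s)\le\sigma(t)-\sigma(s)$ for $s\le t$, and $z(t)\in Q(J)$
for $t\in J$;
\item[(ii)] $\|a_i-z(t)\|^2\le\|a_i-\gamma(t)\|^2+D_i(\Theta,t)$ for all $i$ and
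$t$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
z_j(t)-z_j(s)=\big|(\gamma_j(s),\gamma_j(t)]\setminus\Theta_j\big|
+\big|(\gamma^*_j(s),\gamma^*_j(t)]\cap\Theta_j\big|,
\]
and $z_j(t)$ lies between $\gamma_j(t)$ and $\gamma_j^*(t)$. This proves (i).

For (ii), fix $j$ and suppress $t$. Suppose $\gamma_j\le\gamma_j^*$, and let
$E=\Theta_j\cap(\gamma_j,\gamma_j^*]$, so that $z_j=\gamma_j+|E|$. The set $E$
lies to the right of $\gamma_j$, and $\tau-a_{ij}$ is increasing in $\tau$. Thus
\[
(z_j-a_{ij})^2-(\gamma_j-a_{ij})^2
=\int_{\gamma_j}^{\gamma_j+|E|}2(\tau-a_{ij})\,d\tau
\le\int_E2(\tau-a_{ij})\,d\tau .
\]
The case $\gamma_j>\gamma_j^*$ follows by reflection. Now sum over $j$.
\end{proof}

\subsection{Grouping Rows and Thresholds}\label{sub:groups}

Say that a threshold $\theta$ \emph{interacts} with row $i$ if
$\chi_{t_i}(\theta)\ne\chi_{t_i^*}(\theta)$. In that case $\theta$ has an end in
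$I_i$, and its span contains $t_i$ or $t_i^*$.

For $r>0$, fix a partition of $\R$ into consecutive half-open intervals
$[\alpha,\beta)$ of length $\ell=5Rr$. It exists because $\sigma$ is continuous
and unbounded in both directions. Call its parts \emph{$r$-cells}. For a cell $J$,
let $\hat J$ be the union of $J$ and its two neighbors. If $\rho_i<Rr$ and
$t_i\in J$, then \eqref{eq:box} and \eqref{eq:row} give
\begin{equation}\label{eq:cell}
I_i\subseteq\hat J,\qquad \ell(\hat J)\le15Rr,\qquad \diam Q(\hat J)\le17Rr .
\end{equation}
A nonempty set $T$ of rows is \emph{compact} if, for some $r>0$, every $i\in T$
has $r\le\rho_i<Rr$, and the times $t_i$ for $i\in T$ lie in at most $L\Lambda^L$
of the $r$-cells. These cells need not be consecutive.

\begin{lem}\label{lem:groups}
There are disjoint compact sets $T_1,\dots,T_N$ and a partition
$\Theta_0,\Theta_1,\dots,\Theta_N$ of $\Omega$ with the following properties.
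\begin{enumerate}
\item[(i)] The rows outside $T_1\cup\dots\cup T_N$ satisfy
$\sum\rho_i^2\le3S/L$.
\item[(ii)] For $i\in T_k$, let $B_i$ be the set of thresholds outside $\Theta_k$
that interact with $i$. Then $\sum_k\sum_{i\in T_k}\|B_i\|^2\le3S/L$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $\rho_i^2$ the weight of row $i$. Discard the rows of weight zero.

\emph{Step 1: Separating scales.}
Put row $i$ in band $\lfloor\log_L\rho_i\rfloor$, and discard the bands in the
lightest residue class modulo $L$. This loses weight at most $S/L$. Each run of
$L-1$ consecutive remaining bands forms a \emph{class}. A class has a scale $r$
such that its rows satisfy $r\le\rho_i<Rr$, while the rows of all lower classes
satisfy $\rho_i<r/L$. \emph{Attach} each threshold to the lowest class that has a
row $i$ with $I_i$ meeting its span, if there is such a class.

Fix a class of scale $r$ and a time $t$. Consider the intervals $I_k$ of the rows
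in lower classes. Among those with right endpoint at least $t$, choose one with
the smallest left endpoint. Among those with left endpoint at most $t$, choose one
with the largest right endpoint. Any span that contains $t$ and meets one of the
$I_k$ must meet one of these at most two chosen intervals.

For a row $i$ of our class, let $G_i$ be the set of thresholds that interact with
$i$ and are attached to a lower class. Apply the observation with $t=t_i$ and with
$t=t_i^*$. By \eqref{eq:row} and \eqref{eq:hit},
\begin{equation}\label{eq:low}
\|G_i\|\le4\cdot7r/L\le28\rho_i/L .
\end{equation}
Steps 2 and 3 are carried out separately in each class.

\emph{Step 2: Long thresholds.}
Let $J_1,\dots,J_M$ be, from left to right, the $r$-cells that contain $t_i$ for
some row $i$ of the class. Let $n_c\ge1$ be the number of such rows in $J_c$. Let
$c^+$ be the least index with $n_c+\dots+n_{c^+}>\Lambda n_c$, and let $c^-$ be the
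greatest index with $n_{c^-}+\dots+n_c>\Lambda n_c$.

Let $E_c$ be the set of thresholds with an end in $\hat J_c$. Put
$F_c^\pm=E_c\cap\Hit(\hat J_{c^\pm})$, which is taken to be empty if $c^\pm$ does
not exist. The thresholds in $F_c=F_c^+\cup F_c^-$ are \emph{long at $c$}, and
those in $E_c\setminus F_c$ are \emph{short at $c$}.

Spans are intervals, so $F_c^+\subseteq\Hit(\hat J_d)$ whenever $c\le d\le c^+$.
Also, a threshold belongs to at most six of the sets $E_c$. For fixed $d$ and $j$
it follows that
\[
\sum_{c:\,c\le d\le c^+}|(F_c^+)_j|^2
\le|\Hit(\hat J_d)_j|\sum_{c:\,c\le d\le c^+}|(F_c^+)_j|
\le6\,|\Hit(\hat J_d)_j|^2 .
\]
Using the definition of $c^+$, and then \eqref{eq:hit} and \eqref{eq:cell}, we get
\[
\sum_cn_c\|F_c^+\|^2
\le\frac1\Lambda\sum_dn_d\sum_{c:\,c\le d\le c^+}\|F_c^+\|^2
\le\frac{6(17Rr)^2}{\Lambda}\sum_dn_d .
\]
The same bound holds for $F_c^-$. Since
$\|F_c\|^2\le2\|F_c^+\|^2+2\|F_c^-\|^2$ and $24\cdot17^2<10^4$,
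\begin{equation}\label{eq:long}
\sum_cn_c\|F_c\|^2\le\frac{r^2}{L}\sum_dn_d
\le\frac1L\cdot(\text{weight of the class}).
\end{equation}

\emph{Step 3: Short thresholds.}
Call two cells $c<c'$ \emph{linked} if
$n_c+\dots+n_{c'}\le\Lambda\min\{n_c,n_{c'}\}$. Suppose that a threshold is short
at both $c$ and $c'$. Its span meets $\hat J_d$ for every $d$ between them, so
$c^+$ cannot be at most $c'$, and $(c')^-$ cannot be at least $c$. Hence $c$ and
$c'$ are linked.

We now discard cells, together with the rows of the class in them, so that the
link graph has small components. The numbers $n_c$ and the links are not
recomputed. Put cell $c$ in band $\lfloor\log_\Lambda n_c\rfloor$, and discard the
bands in the lightest residue class modulo $L$. Each run of $L-1$ consecutive
remaining bands forms a \emph{layer}. The counts of linked cells differ by a factor
of at most $\Lambda$, so no link joins two layers.

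Within a layer, counts differ by a factor less than $\Lambda^{L-1}$. So if $c<c'$
are linked, fewer than $\Lambda^L$ cells of their layer have an index in $[c,c']$.
List the cells of each layer from left to right, and cut the list into blocks of
$\Lambda^L$ cells. Discard every $L$-th block, using the lightest offset. No link
passes over a discarded block. Every remaining component therefore has at most
$L\Lambda^L$ cells. The two deletions lose at most a $2/L$ fraction of the weight
of the class.

\emph{The groups.}
The sets $T_k$ are the row sets of the remaining components, over all classes.
They are compact, and (i) holds. Consider a threshold attached to some class. The
surviving cells of that class at which it is short are pairwise linked, so they
lie in one component. If there is such a cell, put the threshold in the set
$\Theta_k$ of that component. Put all other thresholds in $\Theta_0$.

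Let $i\in T_k$ lie in cell $c$, and let $\theta$ interact with $i$. Then $\theta$
has an end in $I_i\subseteq\hat J_c$. So $\theta\in E_c$, and $\theta$ is attached
to the class of $i$ or to a lower class. If it is attached to the class of $i$ and
is short at $c$, then $\theta\in\Theta_k$. Thus $B_i\subseteq G_i\cup F_c$. By
\eqref{eq:low} and \eqref{eq:long},
\[
\sum_k\sum_{i\in T_k}\|B_i\|^2\le\frac{2\cdot28^2S}{L^2}+\frac{2S}{L}
\le\frac{3S}{L}.\qedhere
\]
\end{proof}

\subsection{Turning a Group into a Move}\label{sub:move}

For a set of rows $T$ and a set of thresholds $\Theta$, define
\[
H(T,\Theta)=\sum_{i\in T}\|a_i-z^\Theta(t_i^*)\|^2
+\sum_{i\notin T}\|a_i-z^\Theta(t_i)\|^2 .
\]

\begin{lem}\label{lem:move}
If $T$ is compact, then for every $\Theta$ some move gives an ordering of cost at
most $H(T,\Theta)+\frac1L\sum_{i\in T}\rho_i^2$.
\end{lem}

\begin{proof}
Let $r$ be the scale of $T$. Put $z=z^\Theta$, $W=20Rr$, $\kappa=1/\Lambda$ and
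$e=6\kappa W^2$. Then $4e\le r^2/L$. We assign new times to some of the rows,
treating separately each $r$-cell $J$ that contains $t_b$ for some $b\in T$.

Fix such $J$ and $b$, and let
\[
U=\{i\in[n]:t_i\in J,\ \|a_i-a_b\|\le W\}.
\]
By \eqref{eq:cell}, $U$ contains every $i\in T$ with $t_i\in J$. By
\eqref{eq:cell} and Lemma~\ref{lem:hybrid}(i), we also have $\|z(t)-a_b\|\le W$
for all $t\in\hat J$. The sets $U$ of different cells are disjoint.

Cut $\hat J$ into consecutive pieces $[s_p,s_{p+1})$ of length $\kappa W$, the
last one possibly shorter. Squared length is superadditive and
$\ell(\hat J)\le\frac34W$, so there are at most $\Lambda^2$ pieces. Let $p(t)$ be
the index of the piece containing $t$. Put $u_i=a_i-a_b$ for $i\in U$, and
$w_p=z(s_p)-a_b$. Let $\tilde w_p$ be the vector given by Lemma~\ref{lem:perc}
for $w_p$ and these $u_i$. Define the estimate
\[
\phi_p(i)=\|u_i\|^2-2\langle u_i,\tilde w_p\rangle+\|w_p\|^2 .
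\]
It is within $2\kappa W^2$ of $\|a_i-z(s_p)\|^2$. On one piece, $z$ moves by at
most $\kappa W$ and stays within $2W$ of $a_i$. So the squared distance to $a_i$
changes by at most $4\kappa W^2$, and
\begin{equation}\label{eq:est}
\big|\,\|a_i-z(t)\|^2-\phi_{p(t)}(i)\,\big|\le e
\qquad\text{for all } i\in U,\ t\in\hat J .
\end{equation}

For $i\in U$, let $p_i$ be the least index minimizing $\phi_p(i)$. Relocate $i$ to
time $s_{p_i}$ if $\phi_{p_i}(i)<\phi_{p(t_i)}(i)-2e$. Every row that is not
relocated keeps its time $t_i$. Fit each row by the point of $z$ at its resulting
time.

By \eqref{eq:est}, relocation never increases the error of a row. So each
$i\notin T$ has error at most $\|a_i-z(t_i)\|^2$. A row $i\in T$ has error at most
$\phi_{p_i}(i)+3e$, whether or not it is relocated. Since $t_i^*\in\hat J$, this
is at most
\[
\phi_{p(t_i^*)}(i)+3e\le\|a_i-z(t_i^*)\|^2+4e
\le\|a_i-z(t_i^*)\|^2+\rho_i^2/L .
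\]
As $z$ is monotone, any ordering that sorts the rows by their resulting times has
the claimed cost.

It remains to check that some such ordering is a move. Make one block out of the
rows of a cell that are relocated to the same $s_p$. Break ties in time so that
blocks are contiguous and the other rows follow $\pi$. There are at most
$L\Lambda^{L+2}\le K$ blocks. The block of a row is determined by the following
tests, for each cell:
\begin{itemize}
\item comparisons of $t_i$ with the points $s_p$ and the endpoints of $J$, which
define prefixes of $\pi$;
\item the ball in the definition of $U$;
\item the inequalities $\phi_p(i)<\phi_{p'}(i)$ and $\phi_p(i)<\phi_{p'}(i)-2e$.
\end{itemize}
In the last tests the term $\|u_i\|^2$ cancels. They are halfspaces with normal
$(\tilde w_{p'}-\tilde w_p)/\kappa$, which is a signed sum of at most $4\Lambda^2$
rows. We have used at most $3\Lambda^4$ basic sets per cell, and so at most $K$ in
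total.
\end{proof}

\subsection{Finishing the Proof}\label{sub:finish}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the groups from Lemma~\ref{lem:groups}, put $T_0=\emptyset$, and write
$H_k=H(T_k,\Theta_k)$. We bound the contribution of each row to
$\sum_{k=0}^N(H_k-h)$, using Lemma~\ref{lem:hybrid}(ii), the additivity of $D_i$,
and \eqref{eq:full}. Let $\Delta_i=\|a_i-y_i\|^2-\|a_i-x_i\|^2$, so that
$\sum_i\Delta_i=\opt-h$.

A row that lies in no group contributes at most
\[
D_i(\Omega,t_i)=\|a_i-\gamma^*(t_i)\|^2-\|a_i-x_i\|^2\le\Delta_i+64\rho_i^2,
\]
by \eqref{eq:row}. A row $i\in T_k$ contributes at most
\begin{align*}
&\|a_i-\gamma(t_i^*)\|^2+D_i(\Theta_k,t_i^*)-\|a_i-x_i\|^2
+D_i(\Omega\setminus\Theta_k,t_i)\\
&\qquad=\Delta_i+D_i(\Omega\setminus\Theta_k,t_i)
-D_i(\Omega\setminus\Theta_k,t_i^*).
\end{align*}
The integrands of the last two terms differ only on $B_i$. There
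$|\chi_{t_i}-\chi_{t_i^*}|=1$, because $\chi_t(\theta)$ does not take both signs
for a fixed $\theta$. Moreover $B_i\subseteq\Hit(I_i)$, so each
$(j,\tau)\in B_i$ has $\tau$ in side $j$ of $Q(I_i)$. Let $v$ be the corner of
this box farthest from $a_i$. By Cauchy--Schwarz and \eqref{eq:row}, the
difference of the two terms is at most
\[
2\sum_j|(B_i)_j|\cdot|v_j-a_{ij}|\le16\rho_i\|B_i\| .
\]
Summing over the rows, and using Lemma~\ref{lem:groups} and Cauchy--Schwarz again,
\[
\sum_{k=0}^N(H_k-h)\le\opt-h+\frac{192S}{L}+\frac{16\sqrt3\,S}{\sqrt L}.
\]

The points $z^{\Theta_0}(t_i)$ are a feasible fit for $\pi$, so $H_0\ge h$ and the
term $k=0$ can be dropped. For $k\ge1$, let $\pi_k$ be the ordering given by
Lemma~\ref{lem:move} for $T_k$ and $\Theta_k$. Then
\[
\sum_{k=1}^N\big(\cost(\pi_k)-h\big)
\le\opt-h+\frac{193S}{L}+\frac{28S}{\sqrt L}
\le\opt-h+\frac{\eps h}{4},
\]
where we used $S\le4h$ and $\sqrt L\ge600/\eps$. The hypothesis
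$h>(1+\eps)\opt$ gives $h-\opt>\eps h/2$. So the sum is less than $-\eps h/4$. It
has at most $n$ terms, and hence one of them is less than $-\eps h/(4n)$.
\end{proof}

\section{Several Permutations}\label{sec:multi}

We order each axis separately and then project onto one constraint at a time. The
next lemma shows that the squared errors of these projections at most add up.

\begin{lem}\label{lem:proj}
Let $P$ be the Euclidean projection onto a closed convex set. For all $a$ and $u$,
\[
\|a-Pu\|^2\le\|a-Pa\|^2+\|a-u\|^2 .
\]
\end{lem}

\begin{proof}
Put $v=Pa-Pu$, $r=a-Pa$ and $r'=u-Pu$. Then $\langle v,r'\rangle\le0$, because
$Pu$ is the projection of $u$ and $Pa$ lies in the set. Since $a-u=v+(r-r')$,
\[
\|a-u\|^2\ge\|v\|^2+2\langle v,r-r'\rangle\ge\|v\|^2+2\langle v,r\rangle
=\|a-Pu\|^2-\|r\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\opt$ now denote the optimum of the $d$-way instance. For each axis $s$, view
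the slices along that axis as the rows of a matrix, and apply
Theorem~\ref{thm:ptas}. Let $P_s$ be the projection onto the tensors that are
nondecreasing along axis $s$ in the resulting ordering. Dropping the constraints
on the other axes can only lower the optimum, so
$\|A-P_sA\|_F^2\le(1+\eps)\opt$.

Let $X=P_d\cdots P_1A$. Repeated use of Lemma~\ref{lem:proj} gives
$\|A-X\|_F^2\le d(1+\eps)\opt$. The map $P_s$ applies isotonic regression to each
fiber along axis $s$. By Fact~\ref{fact:iso} it preserves inequalities between
fibers, and so it preserves monotonicity along the other axes. Hence $X$ is
feasible.

For SST Fitting, let $\opt$ be the optimum of that problem, and apply
Theorem~\ref{thm:ptas} once to $A$. In the resulting ordering, $A$ is within
squared distance $(1+\eps)\opt$ of a matrix with nondecreasing columns. Since
$A_{ik}=1-A_{ki}$, it is equally close to a matrix with nonincreasing rows. Two
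projections give a matrix $X$ with both properties and with error at most
$2(1+\eps)\opt$. Its entries lie in $[0,1]$ by Fact~\ref{fact:iso}. The matrix
with entries $1-X_{ki}$ has the same properties and the same error. The average of
the two is feasible, and by convexity its error is no larger.
\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{One Permutation}

In Optimal Linear Arrangement we are given a simple graph $(V,E)$ on $N$ vertices,
and we seek a bijection $p:V\to[N]$ minimizing
$\mathrm{LA}(p)=\sum_{uv\in E}|p_u-p_v|$. This problem is NP-hard~\cite{GJS76}.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Create one row for each vertex, and $M=2N^4$ dummy rows. For each edge, add the
column indicating its two endpoints. For each vertex $v$, add $2(N-\deg v)$ copies
of the column indicating $v$. These columns contain at most $2N^2$ ones, so they
cost at most $2N^2$ in any ordering. Finally, add a column equal to $3N$ on the
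dummy rows and $0$ elsewhere. It costs nothing if all dummy rows come last, and at
least $9N^2/2$ otherwise.

Suppose that the dummy rows come last, and let $p_v\in[N]$ be the position of $v$
counted backwards from them. Since $M\ge2N$, the isotonic regression of an
indicator column is zero before its first one, and constant from there on. So the
column of an edge $uv$ costs $2-4/(M+\max\{p_u,p_v\})$, and a column of a vertex
$v$ costs $1-1/(M+p_v)$.

For $p\in[N]$ we have $0\le\frac1{M+p}-(\frac1M-\frac p{M^2})\le N^2/M^3$. The
numerators of the fractions above, over all columns, sum to $2N^2$. Also
\[
\sum_{uv\in E}4\max\{p_u,p_v\}+\sum_v2(N-\deg v)\,p_v
=2\,\mathrm{LA}(p)+2N\sum_vp_v ,
\]
and the last term does not depend on $p$. Therefore the cost equals
$C+2\,\mathrm{LA}(p)/M^2-\eta(p)$, where $C$ does not depend on $p$ and
$0\le\eta(p)\le1/M^2$.

Any ordering that does not give an optimal arrangement thus costs at least
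$\opt+1/M^2$. Since $\opt\le2N^2$, an approximation with ratio $1+1/(3N^2M^2)$
solves Optimal Linear Arrangement.
\end{proof}

\subsection{Two Permutations}

With two permutations, a steep background matrix can isolate arbitrary $2\times2$
blocks from one another. This lets us encode Max-Cut. We use the theorem that, for
every constant $\alpha>16/17$, it is NP-hard to find a cut with at least $\alpha$
times the maximum number of edges~\cite{Has01,TSSW00}.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
After reversing the column order, we may ask that fits increase along the row
order and decrease along the column order. Given a graph $(V,E)$, create a row
variable for each vertex and two column variables for each edge. Number all
variables by distinct integers $\nu(\cdot)$. Each variable $v$ has two items
$v_0,v_1$, which inherit its number.

For an edge $uv$ with column variables $w$ and $w'$, let a matrix $B$ have ones at
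\[
(u_1,w_1),\qquad(v_1,w_0),\qquad(u_0,w'_1),\qquad(v_0,w'_0).
\]
All other entries of $B$ are zero. Let $\Gamma=10|E|$. For a row item $p$ and a
column item $q$, set $A_{pq}=\Gamma(\nu(p)-\nu(q))+B_{pq}$.

Call the orderings \emph{sorted} if they list the items by increasing $\nu$.
Unsorted orderings cost at least $(\Gamma-2)^2/2\ge32|E|^2$. For sorted orderings,
fit each $2\times2$ block optimally on its own. By Fact~\ref{fact:iso} these fits
stay within $1$ of the background value, so together they form a monotone matrix.
The cost is therefore the sum of the block costs.

Let $\xi_v\in\{0,1\}$ be the index of the later item of a row variable $v$, and let
$\omega_w$ be the index of the earlier item of a column variable $w$. Consider a
block with a single one, at $(v_\alpha,w_\beta)$. It costs $0$ if the one is in the
corner that must be largest, $3/4$ if it is in the opposite corner, and $1/2$
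otherwise. With $s=\mathbf 1[\xi_v=\alpha]$ and $s'=\mathbf 1[\omega_w=\beta]$,
this cost is $(3-s-s'-ss')/4$.

Over the four blocks of an edge $uv$, the values $s$ sum to $2$, and so do the
values $s'$. For the best choice of $\omega_w$ and $\omega_{w'}$, the products
$ss'$ sum to $1+\mathbf 1[\xi_u\ne\xi_v]$. So for given $\xi$, the least cost is
\[
\frac{7|E|-\mathrm{cut}(\xi)}{4}.
\]
Let $\mu\ge|E|/2$ be the maximum cut value. A $1.004$-approximate solution must be
sorted, and its assignment $\xi$ satisfies
\[
\mu-\mathrm{cut}(\xi)\le0.004\,(7|E|-\mu)\le0.052\,\mu .
\]
Since $0.948>16/17$, finding such a solution is NP-hard.

For SST Fitting, index both axes by all items, and extend $B$ by zeros. Set
\[
Z_{pq}=\Gamma(\nu(p)-\nu(q))+B_{pq}-B_{qp},\qquad
A_{pq}=\frac12+\frac{Z_{pq}}{2\max_{p',q'}|Z_{p'q'}|},
\]
and measure errors in the units of $Z$. An unsorted ordering again costs at least
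$(\Gamma-2)^2/2$. For a sorted ordering, each block above now appears together with
its negated transpose, and all other blocks are constant. The blockwise optimal
fits are skew-symmetric, jointly monotone, and within the range of $Z$, so they
give a feasible solution. The cost for given $\xi$ is exactly doubled, and the
same gap follows.
\end{proof}

\end{document}
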